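\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation and Terminology}
\newtheorem*{convention*}{Convention}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
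\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Equivariant MMP for threefolds]
{A short proof of the equivariant minimal model theorem for endomorphisms of smooth projective threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meng and Zhang proved that a non-isomorphic surjective endomorphism of a smooth projective threefold has an iterate which either descends along every birational minimal model program, or has a factor of dimension one or two with the same first dynamical degree.
We give a short proof.
Divisorial contractions are handled by smoothing a pair of rational curves, and this step works for all $\Q$-factorial terminal threefolds.
Flips are handled by estimates for a single valuation.

As an application, we reprove and sharpen their structure theorem in negative Kodaira dimension.
\end{abstract}

\maketitle
\tableofcontents

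\section{Introduction}

The ground field is algebraically closed and of characteristic $0$.

Let $f$ be a surjective endomorphism of a smooth projective variety $X$, and consider a birational minimal model program (MMP) of $X$, that is, a sequence of divisorial contractions and flips of $K$-negative extremal rays.
The program is {\it $f$-equivariant} if there are surjective endomorphisms $f_i$ making the following diagram commute:
$$\xymatrix{
X=X_1\ar@{-->}[r]\ar[d]_{f_1=f} & X_2\ar@{-->}[r]\ar[d]^{f_2} &\cdots \ar@{-->}[r]&X_r\ar[d]^{f_r}\\
X=X_1\ar@{-->}[r] & X_2\ar@{-->}[r] &\cdots \ar@{-->}[r]&X_r
}$$
Up to iteration, the only obstruction is an extremal ray with infinite orbit.
When $\deg f>1$, this obstruction is absent for surfaces \cite{Nak02,MZ22}, for smooth threefolds of non-negative Kodaira dimension \cite{Fuj02}, and for polarized and int-amplified endomorphisms \cite{MZ18,MZ20}.
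It does occur on uniruled threefolds.
The main theorem of Meng and Zhang \cite[Theorem 1.1]{MZ23} explains it in terms of the {\it first dynamical degree} $\delta_f$, the spectral radius of $f^*$ on $\N^1(X)$.
Our purpose is to give a short proof of that theorem.

\begin{theorem}[Meng--Zhang]\label{thm-A}
Let $X$ be a smooth projective threefold with a surjective endomorphism $f$ of degree greater than $1$.
For some $s>0$, at least one of the following is true.
\begin{enumerate}
\item Every birational MMP of $X$ is $f^s$-equivariant.
\item There are a normal projective variety $Y$ of dimension $1$ or $2$, a surjective endomorphism $g$ of $Y$ and a dominant rational map $\phi:X\dashrightarrow Y$ with $\phi\circ f^s=g\circ\phi$ and $\delta_g=\delta_{f^s}$.
\end{enumerate}
\end{theorem}

The exponent $s$ in (1) does not depend on the MMP.

\begin{definition}
Following \cite{MZ23}, we call a surjective endomorphism $f$ of a normal projective threefold {\it $\delta$-imprimitive} if (2) holds for some $s$, and {\it $\delta$-primitive} otherwise.
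We call $f$ {\it polarized} if $f^*H\sim qH$ with $H$ ample and $q>1$.
\end{definition}

The original proof has two halves.
For a divisorial contraction, it separates three cases according to the dynamical Iitaka dimension of the ramification divisor, and it uses an equivariant double cover, an analysis of its singularities, and the maximal rationally connected fibration \cite[\S\S 5, 6, 8]{MZ23}.
For a flip, it follows connected chains of exceptional divisors through all earlier steps, using the structure theory of surface endomorphisms \cite[\S 7]{MZ23}.
Our proof of Theorem \ref{thm-A} needs none of these.

A divisorial ray with infinite orbit gives a sequence of ruled surfaces $E_n$, $n\in\Z$.
We ask whether $\delta_f$ is an integer.
If it is not, the $E_n$ define a fibration by curves, and this must preserve $\delta_f$ because the degree on its fibres is an integer.
If it is, a nef eigendivisor for $\delta_f$ vanishes on all the rulings.
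Two rulings which meet deform to a covering family of rational curves, and it follows that the eigendivisor comes from a curve (Theorem \ref{thm-div}).

A flipping locus contains a non-Gorenstein point.
By a theorem of Kawamata, this point is the image of a divisor on the smooth threefold we started from.
The valuation of that divisor bounds both the degree of $f^n$ along a flipping curve and the ramification of $f^n$ near the point.
The two bounds force the curve to have finite orbit (Theorem \ref{thm-flip}).

The proof of Theorem \ref{thm-A} ends in Section \ref{sec-A}.
In the last section we deduce the following.

\begin{theorem}\label{thm-B}
In the setting of Theorem \ref{thm-A}, suppose that $\kappa(X)<0$.
Then $f$ is $\delta$-imprimitive, or some iterate of $f$ is polarized.
\end{theorem}

This is \cite[Theorem 1.3(1)]{MZ23} with its third alternative, a non-constant rational function invariant under an iterate, removed.
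The cases $\kappa(X)\ge0$ of that theorem are read off from earlier results in \cite[\S 10]{MZ23}, and the application to the Kawaguchi--Silverman conjecture takes a few lines in \cite[\S 11]{MZ23}.
We have nothing to add to those deductions.

\begin{remark}
Several ideas below are due to Meng and Zhang \cite{MZ23}: the dynamical Iitaka fibration (their \S 4), the vanishing of triple products of the $E_n$ and the resulting fibration over a surface (\S 5), the use of the ramification formula to make the translated rays $K$-negative (Theorem 6.10), and the comparison of degree with ramification along flipping curves through a singular point (Theorem 7.8).
For automorphisms, Lesieutre \cite{Les18} had earlier obtained a fibration over a surface by using the Picard number of a ruled surface to control $E_i\cap E_j$; Lemma \ref{lem-restrict} follows that idea.
Valuations are applied to endomorphisms of singularities in \cite{BdFF12}.
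No result of \cite{MZ23} is assumed here.
\end{remark}

\section{Preliminaries}

\begin{convention*}
We may and do work over $\C$.
Indeed, $X$ and $f$ are defined over a countable algebraically closed field $k$, which embeds in $\C$.
Extending an algebraically closed ground field changes neither the cones of curves nor the MMPs.
A triple $(Y,g,\phi)$ as in Theorem \ref{thm-A}, or a polarization, defined over an extension of $k$ spreads out over a $k$-variety and specializes to $k$.
The number $\delta_g$ is computed from intersection numbers, so it is unchanged by this specialization.
\end{convention*}

\begin{notation*}
Let $f$ be a surjective endomorphism of a normal projective variety $X$.
Then $f$ is finite, and $f_*$ is an automorphism of $\N_1(X)$ which preserves $\NE(X)$.
An extremal ray $\Lambda$ is {\it periodic} if $f^s_*\Lambda=\Lambda$ for some $s>0$.
The union of the curves with class in $\Lambda$ is denoted by $\Sigma(\Lambda)$.
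The preimage of a curve is a union of curves mapping onto it, so
\begin{equation}\label{eq-locus}
f^{-1}(\Sigma(f_*\Lambda))=\Sigma(\Lambda).
\end{equation}
The ramification divisor $R_f$ is effective, with
$$R_f\sim K_X-f^*K_X,\qquad R_{f^n}=\sum_{i=0}^{n-1}(f^i)^*R_f.$$

A dominant rational map $X\dashrightarrow Y$ is {\it $f$-equivariant} if $f$ descends to a surjective endomorphism $g=f|_Y$.
The product formula \cite{DN11} gives $\delta_f=\delta_g$ if $\dim Y=\dim X$, and
\begin{equation}\label{eq-product}
\delta_f=\max\{\delta_g,\ \deg f/\deg g\}\quad\text{if }\dim Y=\dim X-1.
\end{equation}
When the general fibre is irreducible, $\deg f/\deg g$ is the degree of $f$ on that fibre, hence an integer.
Computing the top self-intersection of $(f^n)^*H$ for $H$ ample gives $\deg f\le\delta_f^{\dim X}$.

We often use the following consequence of the Cayley--Hamilton theorem.
If $T$ is an automorphism of a finite-dimensional vector space, $w$ is a vector and $\lambda$ is a linear form, then
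\begin{equation}\label{eq-CH}
\lambda(T^nw)=0\text{ for all }n\gg0\quad\Longrightarrow\quad\lambda(T^nw)=0\text{ for all }n\in\Z.
\end{equation}
\end{notation*}

We take the threefold MMP as in \cite{KM98} for granted.
The next three theorems are quoted; none of them concerns endomorphisms.

\begin{theorem}\label{thm-terminal}
Let $X$ be a $\Q$-factorial terminal projective threefold.
\begin{enumerate}
\item The singular locus is finite, and there is an integer $m>0$ such that $mG$ is Cartier for every Weil divisor $G$ \cite[Corollary 5.2]{Kaw88}.
\item If a divisorial contraction sends its exceptional divisor $E$ onto a curve, then the general fibre $\ell$ of $E$ is a smooth rational curve in the smooth locus of $X$, and $K_X\cdot\ell=E\cdot\ell=-1$.
\item Every flipping locus contains a point at which $K_X$ is not Cartier \cite[Th\'eor\`eme 0]{Ben85}.
\item A point at which $K_X$ has index $r>1$ is the centre of a divisor with discrepancy $1/r$ \cite{Kaw93}.
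\end{enumerate}
\end{theorem}

For (2), cut the target by a general hyperplane; the contraction becomes a contraction of disjoint $(-1)$-curves on a smooth surface.
The letter $m$ always denotes an integer as in (1).

\begin{theorem}[Nef reduction {\cite[Theorem 2.1]{BCE02}}]\label{thm-nefred}
Let $D$ be a nef Cartier divisor on a normal projective variety $X$.
There is an almost holomorphic dominant rational map $\psi:X\dashrightarrow Z$ with connected fibres such that $D$ is numerically trivial on the general fibre, and $\psi$ contracts every curve $C$ through a very general point with $D\cdot C=0$.
\end{theorem}

\begin{theorem}[Izumi's inequality \cite{Izu85}, see {\cite[Introduction]{BFJ14}}]\label{thm-izumi}
Let $v$ be a divisorial valuation centred at a closed point $x$ of a normal variety.
There is $c>0$ such that $u\in\mm_x^{\lceil c\,v(u)\rceil}$ for every non-zero $u\in\mathcal O_x$.
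\end{theorem}

The remaining three lemmas are known, and we include their proofs.

\begin{lemma}[cf.~{\cite[Lemma 3.6]{Zha10}}]\label{lem-descend}
Let $X$ be $\Q$-factorial and terminal, and let $\Lambda$ be a $K_X$-negative extremal ray with $f_*\Lambda=\Lambda$.
Then its contraction $X\to Y$ is $f$-equivariant, and so is its flip $X\dashrightarrow X^+$ if the contraction is small.
\end{lemma}
\begin{proof}
The first assertion is the rigidity lemma.
For the second, let $X'\to X^+$ be the normalization in the field extension $f^*:\C(X)\to\C(X)$.
Then $X'$ is a small modification of $Y$, and the pullback of $K_{X^+}$ to $X'$ is ample over $Y$.
This pullback is the strict transform of $f^*K_X$, which is $\Q$-linearly equivalent over $Y$ to a positive multiple of $K_X$.
So $K_{X'}$ is ample over $Y$, and $X'=X^+$ by uniqueness of the flip.
\end{proof}

\begin{lemma}\label{lem-eigen}
If $\delta_f\in\Z$, there is a nef Cartier divisor $D\not\equiv0$ with $f^*D\equiv\delta_fD$.
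\end{lemma}
\begin{proof}
Let $H$ be an ample Cartier divisor.
For $t>\delta_f$, the class
$$(t-f^*)^{-1}H=\sum_{n\ge0}t^{-n-1}(f^n)^*H$$
is nef.
It is a rational function of $t$ defined over $\Q$.
It has a pole at $\delta_f$, by Pringsheim's theorem applied to its product with $H^{\dim X-1}$.
The leading Laurent coefficient there is rational, nef, and killed by $\delta_f-f^*$.
\end{proof}

The next lemma is the dynamical Iitaka fibration of \cite[\S 4]{MZ23}, phrased with function fields.
The Chow variety argument is from \cite{Nak10}, and the polynomial $P$ is from \cite[Lemma 19]{KS16}.

\begin{lemma}\label{lem-iitaka}
Let $G$ be an effective $\Q$-Cartier divisor on $X$.
Let $\mathcal R$ be the ring of rational functions whose poles lie in $\bigcup_{n\ge0}f^{-n}(\Supp G)$.
There is an $f$-equivariant dominant rational map $\phi:X\dashrightarrow Y$ to a normal projective variety such that $\C(Y)$ is the algebraic closure of $\operatorname{Frac}\mathcal R$ in $\C(X)$.
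Moreover:
\begin{enumerate}
\item if $\dim Y=\dim X$, then $\sum_{n<s}(f^n)^*G$ is big for some $s$;
\item with finitely many exceptions, each component of the divisors $(f^n)^*G$, $n\ge0$, is a zero of some non-zero element of $\mathcal R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $f^*\mathcal R\subseteq\mathcal R$, the map $f$ induces a dominant rational self-map $g$ on any model $Y$ of the stated field.
The closure $F_y$ of a general fibre is irreducible, and $f_*[F_y]=e[F_{g(y)}]$ for a fixed integer $e>0$.
Choose for $Y$ the normalization of the closure of the set of these $[F_y]$ in the Chow variety of $X$.
The map $y\mapsto e[F_y]$ is a finite morphism from $Y$ to the Chow variety, and its composite with $g$ is the morphism $y\mapsto f_*[F_y]$.
As $Y$ is normal, $g$ is a morphism.

Any finite subset of $\mathcal R$ consists of sections of a multiple of some $\sum_{n<s}(f^n)^*G$.
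This gives (1).

Let $P\in\Z[t]$ be the product of the characteristic polynomials of $f^*$ on $\NS(X)_\Q$ and on the abelian variety $\Pic^0(X)$.
It is monic, say of degree $k$, and $P(f^*)$ kills $\Pic(X)_\Q$.
So a positive multiple of $P(f^*)(f^n)^*G$ is the divisor of some $u_n\in\mathcal R$.
A prime divisor which first appears in $(f^{n+k})^*G$ is a zero of $u_n$.
This gives (2).
\end{proof}

\section{Non-periodic divisorial rays}

This section is devoted to the following theorem, in which no smooth model is required.

\begin{theorem}\label{thm-div}
Let $f$ be a surjective endomorphism of degree $d>1$ of a $\Q$-factorial terminal projective threefold $X$.
Suppose that some $K_X$-negative extremal ray $\Lambda$ of divisorial type is not periodic.
\begin{enumerate}
\item If $\delta_f\notin\Z$, there is an $f$-equivariant dominant rational map to a normal projective surface $Y$ with $\delta_{f|_Y}=\delta_f$.
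\item If $\delta_f\in\Z$, there is an $f$-equivariant morphism onto a smooth projective curve $Z$ with $\delta_{f|_Z}=\delta_f$.
\end{enumerate}
\end{theorem}

We keep these hypotheses throughout the section.
For $n\in\Z$, put $\Lambda_n=f_*^n\Lambda$ and $E_n=\Sigma(\Lambda_n)$.
By \eqref{eq-locus}, $f^{-1}(E_{n+1})=E_n$, so every $E_n$ is a divisor.

\begin{lemma}\label{lem-rays}
The $E_n$ are distinct prime divisors, and the triple intersection product vanishes on their span $V\subseteq\N^1(X)$.
Each $\Lambda_n$ is $K_X$-negative, and its contraction $\pi_n$ sends $E_n$ onto a curve.
The general fibres $\ell_n$ of $\pi_n|_{E_n}$ satisfy $\ell_n\equiv f^n_*\ell_0$ for all $n\in\Z$.
\end{lemma}
\begin{proof}
Since $\dim\pi_0(E_0)\le1$, the curves on $E_0$ span a subspace of $\N_1(X)$ of dimension at most $2$.
It contains at most two extremal rays.
If $E_n=E_{n+s}$ with $s>0$, then $E_0=E_s=E_{2s}$, and the subspace would contain $\Lambda_0,\Lambda_s,\Lambda_{2s}$.
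So the $E_n$ are distinct.
For $n\gg0$, the prime divisor $E_n=f^n(E_0)$ is therefore not a component of $R_f$.
Then $f^*E_{n+1}=E_n$, and $R_f\cdot\Lambda_n\ge0$ because curves in $\Lambda_n$ cover $E_n$.

Take a curve $\gamma$ in $\Lambda$ and put $k_n=K_X\cdot f^n_*\gamma$, so that
$$k_n-k_{n+1}=R_f\cdot f^n_*\gamma.$$
For $n\gg0$, the sequence $k_n$ is non-increasing and lies in $\frac1m\Z$.
Either it tends to $-\infty$, or it is eventually constant.
In the latter case $k_n=k_0<0$ for all $n$ by \eqref{eq-CH}.
After shifting the index, we may thus assume that $\Lambda_n$ is $K_X$-negative and $f^*E_{n+1}=E_n$ for all $n\ge0$.

For $i,j,k,n\ge0$ we have
$$E_i\cdot E_j\cdot E_k=d^n\,E_{i+n}\cdot E_{j+n}\cdot E_{k+n}\in d^nm^{-3}\Z,$$
so $E_i\cdot E_j\cdot E_k=0$.
By \eqref{eq-CH}, the triple product vanishes on the span of all $(f^*)^nE_0$, $n\in\Z$.

Whenever $\Lambda_n$ is $K_X$-negative, $E_n$ is the exceptional divisor of $\pi_n$.
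It is then prime, hence a positive multiple of $(f^*)^{-n}E_0$, and so $E_n^3=0$.
As $-E_n$ is $\pi_n$-ample, $\pi_n(E_n)$ is a curve, and $K_X\cdot\ell_n=E_n\cdot\ell_n=-1$ by Theorem \ref{thm-terminal}(2).

For $n\ge0$, the class $f_*\ell_n$ lies in $\Lambda_{n+1}$ and $E_{n+1}\cdot f_*\ell_n=E_n\cdot\ell_n=-1$.
So $f_*\ell_n\equiv\ell_{n+1}$, and $(K_X-f^*K_X)\cdot f^n_*\ell_0=0$.
By \eqref{eq-CH}, the last equality holds for all $n\in\Z$.
Hence $K_X\cdot f^n_*\ell_0=-1$ for all $n\in\Z$.
Every $\Lambda_n$ is therefore $K_X$-negative, and comparing canonical degrees gives $\ell_n\equiv f_*^n\ell_0$.
\end{proof}

\begin{lemma}\label{lem-restrict}
No class in $V$ is big.
For some $j>0$, there is a curve $\Gamma\subseteq E_0\cap E_j$ contracted by neither $\pi_0$ nor $\pi_j$.
\end{lemma}
\begin{proof}
Let $A\in V$ and $i\in\Z$.
The class $A'=A+(A\cdot\ell_i)E_i$ vanishes on $\ell_i$, so $A'=\pi_i^*A''$ for some class $A''$.
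Then $0=A'\cdot E_i^2=-A''\cdot\pi_i(E_i)$, so $A'|_{E_i}\equiv0$.
In other words,
\begin{equation}\label{eq-restrict}
A|_{E_i}\equiv(A\cdot\ell_i)\,(-E_i|_{E_i}).
\end{equation}
For $j\ne i$ we have $E_j\cdot\ell_i\ge0$.
This inequality is strict for infinitely many $j>i$, by \eqref{eq-CH} and $E_i\cdot\ell_i\ne0$.

We claim that $-E_i|_{E_i}$ is nef.
Otherwise $E_i\cdot C>0$ for a curve $C\subseteq E_i$.
Choose distinct $j,k$ with $E_j\cdot\ell_i>0$ and $E_k\cdot\ell_i>0$.
By \eqref{eq-restrict}, both $E_j\cdot C$ and $E_k\cdot C$ are negative.
In particular $C\subseteq E_j$, and \eqref{eq-restrict} on $E_j$ gives $E_k\cdot C=-(E_k\cdot\ell_j)(E_j\cdot C)\ge0$, a contradiction.

So each $A\in V$ restricts on every $E_i$ to a multiple of a nef class of square zero, and this restriction is not big.
A big class has big restriction to all but finitely many prime divisors.
Hence $A$ is not big.

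Finally, choose $j>0$ with $E_j\cdot\ell_0>0$, and a curve $\Gamma\subseteq E_0\cap E_j$.
By the claim, $E_0\cdot\Gamma\le0$ and $E_j\cdot\Gamma\le0$.
By \eqref{eq-restrict}, $E_j\cdot\Gamma=-(E_j\cdot\ell_0)(E_0\cdot\Gamma)$.
So both numbers vanish, and $\Gamma$ lies in neither $\Lambda_0$ nor $\Lambda_j$.
\end{proof}

On a surface, two $(-1)$-curves which meet deform to a moving curve.
The next lemma is the analogue for the rulings $\ell_0$ and $\ell_j$.

\begin{lemma}\label{lem-cover}
Let $j$ be as in Lemma \ref{lem-restrict}.
A general point of $X$ lies in the image of a morphism $\mathbb P^1\to X$ of class $\ell_0+\ell_j$.
\end{lemma}
\begin{proof}
For general $p\in\Gamma$, the fibres of $\pi_0$ and $\pi_j$ through $p$ are general fibres of $E_0$ and $E_j$.
Joining them at $p$ gives a stable map $\mu_p$ of genus $0$, whose image lies in the smooth locus of $X$.
By the standard deformation bound (\cite[Theorem II.1.7]{Kol96}, applied to a smoothing of the node), every component of the space of stable maps through $\mu_p$ has dimension at least
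$$-K_X\cdot(\ell_0+\ell_j)+\dim X-3=2.$$
A nearby stable map with reducible domain has two components, of classes $\ell_0$ and $\ell_j$.
They map isomorphically onto fibres of $\pi_0$ and $\pi_j$.
Such a map is determined by the image of its node, a point of $E_0\cap E_j$.
These maps thus form a family of dimension at most $1$.

Take an irreducible component $M$ of the space of stable maps which contains infinitely many $\mu_p$.
By the dimension count, its general member has domain $\mathbb P^1$.
Hence the closed set swept out by $M$ is irreducible.
It contains infinitely many fibres of both $E_0$ and $E_j$, so it contains $E_0\cup E_j$ and equals $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-div}]
(1) Let $\phi:X\dashrightarrow Y$ be given by Lemma \ref{lem-iitaka} for $G=E_0$.
Since $V$ contains no big class, $\dim Y\le2$.
By Lemma \ref{lem-iitaka}(2), infinitely many $E_n$ are zeros of non-zero functions in $\C(Y)$, so $\dim Y\ge1$.
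If $Y$ were a curve, these $E_n$ would lie in fibres of $\phi$.
All but finitely many fibres are prime divisors, so $E_i\equiv E_k$ for some $i\ne k$.
This contradicts $E_i\cdot\ell_i<0\le E_k\cdot\ell_i$.
Hence $Y$ is a surface.
As $\deg f/\deg f|_Y$ is an integer and $\delta_f$ is not, \eqref{eq-product} gives $\delta_{f|_Y}=\delta_f$.

(2) Take $D$ as in Lemma \ref{lem-eigen}.
Since $\delta_f\ge d^{1/3}>1$, the integers $D\cdot\ell_n=\delta_f^n\,D\cdot\ell_0$ tend to $0$ as $n\to-\infty$.
So they all vanish.
Put $\beta_n=\ell_n+\ell_{n+j}$ for $n\ge0$.
Then $D\cdot\beta_n=0$ and $K_X\cdot\beta_n=-2$.
Composing the morphisms of Lemma \ref{lem-cover} with $f^n$, we find a morphism $\mathbb P^1\to X$ of class $\beta_n$ through a general point.

Let $\psi:X\dashrightarrow Z$ be the nef reduction of $D$.
It contracts these curves through a very general point, so $\dim Z\le2$.
Also $\dim Z\ge1$, since $D\not\equiv0$.
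If $\dim Z=2$, all $\beta_n$ are proportional to the class of the general fibre.
Having the same canonical degree, they are equal.
But the $\ell_n$ are infinitely many distinct classes of curves, so their degrees with respect to an ample divisor are unbounded.
This is a contradiction.

Thus $Z$ is a curve, which we take to be smooth, and the almost holomorphic map $\psi$ is a morphism.
Its general fibre $F$ is nef and $D|_F\equiv0$.
By the Hodge index theorem, $F$ and $D$ are numerically proportional (cf.~\cite[Corollaire 3.2]{DS04}).
Hence $f^*F\equiv\delta_fF$, and $\psi\circ f$ contracts the fibres of $\psi$.
By the rigidity lemma, $f$ descends to an endomorphism of $Z$, whose degree is $\delta_f$.
\end{proof}

\section{Periodicity of flipping rays}

The goal of this section is Theorem \ref{thm-flip}, the only step of the proof where smoothness is used.

\begin{theorem}\label{thm-flip}
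Let $f_1$ be a surjective endomorphism of degree $d>1$ of a smooth projective threefold $X_1$.
Let $X_1\dashrightarrow X$ be an $f_1$-equivariant birational MMP, and let $f$ be the induced endomorphism of $X$.
Then every flipping ray of $X$ is periodic.
\end{theorem}

We first prove a local statement in the same setting.

\begin{lemma}\label{lem-local}
Let $E\subseteq X_1$ be a prime divisor with $f_1^{-1}(E)=E$, whose centre on $X$ is a point $x$.
Then $f^{-1}(x)=\{x\}$.
Moreover, there is no sequence $(C_n)_{n\ge0}$ of distinct irreducible curves through $x$ with $f^{-1}(C_{n+1})=C_n$.
\end{lemma}
\begin{proof}
Write $f_1^*E=qE$, so that $\deg f_1|_E=d/q$.
Let $v=\ord_E$, and let $\Nm_n:\C(X)\to\C(X)$ be the norm along $f^n$.
Pulling back and pushing forward principal divisors on $X_1$ gives
\begin{equation}\label{eq-val}
v((f^n)^*u)=q^nv(u),\qquad v(\Nm_nu)=(d/q)^nv(u).
\end{equation}
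The first equality shows that $f(x)=x$.
If $x$ had another preimage $x'$, we could choose $u$ regular along $f^{-1}(x)$ with $u(x')=0\ne u(x)$.
Then $\Nm_1u$ would vanish at $x$ although $v(u)=0$, against the second equality.
So $f^{-1}(x)=\{x\}$.

Let $\mm\subseteq\mathcal O_x$ be the maximal ideal, and take $c$ as in Theorem \ref{thm-izumi}.
Suppose that the curves $C_n$ exist, and let $b_n$ be the degree of $f^n:C_0\to C_n$.

\medskip
\noindent{\bf Step 1: $d\ge q^3$.}
The ideal generated by $(f^n)^*\mm$ has Hilbert--Samuel multiplicity $d^ne(\mm)$, because $x$ is its own only preimage.
By \eqref{eq-val} and Izumi's inequality, this ideal lies in $\mm^{\lceil cq^n\rceil}$.
So $d^n\ge c^3q^{3n}$ for all $n$.

\medskip
\noindent{\bf Step 2: $b_n=O(q^n)$.}
Fix $u\in\mm$ not vanishing identically on $C_0$.
A general point of $C_n$ has $b_n$ preimages under $f^n$.
They all lie on $C_0$, and each has local degree $d^n/b_n$.
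Hence
$$(\Nm_nu)|_{C_n}=\Nm_{C_0/C_n}(u|_{C_0})^{d^n/b_n}.$$
We take orders of vanishing at $x$, meaning lengths in the local rings of the curves.
The norm $\Nm_{C_0/C_n}$ preserves this order, again because $f^{-n}(x)=\{x\}$.
An element of $\mm^k$ has order at least $k$ on any curve through $x$.
So Izumi's inequality and \eqref{eq-val} give
$$\frac{d^n}{b_n}\,\ord_x(u|_{C_0})=\ord_x\big((\Nm_nu)|_{C_n}\big)\ge c\,(d/q)^nv(u).$$
This is the required bound.

\medskip
\noindent{\bf Step 3: $d\le q^2$.}
Extend $v$ to $\Q$-Cartier divisors by taking local equations at $x$.
Every prime divisor $Q$ through $x$ has $v(Q)\ge1/m$.
Fix $s>0$.
Since
$$v(R_{f^s})=(1+q+\dots+q^{s-1})\,v(R_f),$$
the ramification index of $f^s$ along any such $Q$ is at most $e_s:=1+msq^sv(R_f)$.

Outside a closed set of dimension at most $1$, the map $f^s$ has the form $(z_1^e,z_2,z_3)$ in analytic coordinates.
Here $e=1$, or $e$ is the ramification index along the component of $R_{f^s}$ through the point.
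The $C_n$ are distinct, so for $n\gg0$ this description applies at a general point of $C_n$.
A component containing $C_n$ passes through $x$, so $e\le e_s$.
Counting the preimages of a general point of $C_{n+s}$, we obtain
$$b_{n+s}/b_n=\deg f^s|_{C_n}\ge d^s/e_s\qquad\text{for all }n\gg0.$$
By Step 2, $d^s/e_s\le q^s$.
Taking $s$-th roots and letting $s\to\infty$ gives $d\le q^2$.

\medskip
Steps 1 and 3 force $q=d=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flip}]
Let $\Lambda$ be a flipping ray.
By Theorem \ref{thm-terminal}(3) and (4), some curve $C$ in $\Lambda$ contains a point $x$ which is the centre of a divisor $E$ with discrepancy $a(E,X)<1$.
Discrepancies do not decrease along an MMP \cite[Lemma 3.38]{KM98}, so $a(E,X_1)<1$.
Every exceptional divisor over the smooth variety $X_1$ has discrepancy at least $1$.
Hence $E$ is a divisor on $X_1$.

The map $X_1\dashrightarrow X$ contracts finitely many prime divisors, including $E$.
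Since $f$ is finite, a prime divisor is contracted if and only if its image under $f_1$ is.
So $f_1^{-1}$ permutes the contracted divisors, and $f_1^{-1}(E)=E$ after iteration.

Suppose that $\Lambda$ is not periodic.
Then the curves $C_n=f^n(C)$ are distinct, and they pass through the fixed point $x$.
The set $\Sigma_n=\Sigma(f^n_*\Lambda)$ is a finite union of curves, and $f^{-1}(\Sigma_{n+1})=\Sigma_n$ by \eqref{eq-locus}.
The number of its components is non-increasing, hence eventually constant.
Thus $f^{-1}(C_{n+1})=C_n$ for $n\gg0$, contradicting Lemma \ref{lem-local}.
\end{proof}

\section{Proof of Theorem \ref{thm-A}}\label{sec-A}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Assume that $f$ is $\delta$-primitive.
Replace $f$, once and for all, by an iterate such that no quotient of two distinct eigenvalues of $f^*|_{\N^1(X)}$ is a root of unity.

Consider a birational MMP of $X$ which is $f$-equivariant up to $X_i$, and let $\Lambda=\R_{\ge0}\gamma$ be the ray of its next step.
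The endomorphism $f_i$ is $\delta$-primitive, so $\Lambda$ is periodic by Theorems \ref{thm-div} and \ref{thm-flip}.
Thus $(f_i^t)_*\gamma=a\gamma$ for some $t>0$ and $a>0$.
It follows that $\gamma$ is a sum of complex eigenvectors of $(f_i)_*$ whose eigenvalues are $t$-th roots of $a$.
Since $\N^1(X_i)$ embeds equivariantly in $\N^1(X)$, at most one such root is an eigenvalue.
So $\gamma$ is an eigenvector, and $(f_i)_*\Lambda=\Lambda$.
By Lemma \ref{lem-descend}, the next step is equivariant.
The theorem follows by induction on $i$.
\end{proof}

\begin{example}[cf.~{\cite[Example 8.1]{MZ23}}]
Both cases of Theorem \ref{thm-div} occur.
Let $g$ be an automorphism of a smooth rational surface $S$ with $\delta_g>1$ and with a non-periodic $(-1)$-curve.
Let $h$ be an endomorphism of $\mathbb P^1$ with $\deg h>1$, and put $f=g\times h$.
The algebraic unit $\delta_g$ is irrational.
So we are in case (1) if $\delta_g>\deg h$ and in case (2) otherwise, and the two projections give the required maps.
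\end{example}

\section{Application: Proof of Theorem \ref{thm-B}}

We now turn to Fano contractions.
The plan of studying the horizontal ramification, and of splitting it on an equivariant cover, comes from \cite[\S\S 6, 9]{MZ23}.
Meng, Wang and Yang \cite{MWY25} develop it for smooth varieties over abelian bases and over certain bases of Picard number one.
Both papers need control of the singularities of the cover.
We avoid this by working with Weil divisors.

\begin{lemma}\label{lem-vertical}
Let $\tau:X\to Y$ be an $f$-equivariant surjective morphism of normal projective varieties, and put $g=f|_Y$.
Suppose that $\delta=\delta_f$ is an integer greater than $\delta_g$.
Let $\Delta$ be a Weil divisor with $f^*\Delta\sim\delta\Delta$, no component of which dominates $Y$.
Then $\Delta\sim_\Q0$.
\end{lemma}
\begin{proof}
Let $\sigma:W\to X$ be a resolution.
The class group $\Cl(X)$ is the quotient of $\Pic(W)$ by the exceptional divisors, which are numerically independent.
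So $\Pic^0(W)$ embeds in $\Cl(X)$, and the cokernel $L$ is a quotient of $\NS(W)$.

Let $\Delta_\pm$ be the positive and negative parts of $\Delta$.
Choose an effective Cartier divisor $A$ on $Y$ with $\Delta_\pm\le\tau^*A$.
The strict transforms of $(f^n)^*\Delta_\pm$ lie between $0$ and $\sigma^*\tau^*(g^n)^*A$, so their classes in $\N^1(W)$ have norm $o(\delta^n)$.
Hence $\delta^n\Delta$ has norm $o(\delta^n)$ in $L_\R$.
After taking a multiple, we get $\Delta\in\Pic^0(W)$.

On $\Pic^0(W)$, the map $f^*$ is the endomorphism dual to the one induced on the Albanese variety of $W$.
If $f^*-\delta$ had infinite kernel, there would be a holomorphic $1$-form $\omega\ne0$ on $W$ with $f^*\omega=\delta\omega$.
Then $f^*$ would multiply the semipositive form $\sqrt{-1}\,\omega\wedge\overline\omega$ by $\delta^2$, giving $\delta_f\ge\delta^2>\delta$.
So the kernel is finite, and $\Delta$ is torsion.
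\end{proof}

We quote two more published facts.
The ray of a Fano contraction is periodic under every surjective endomorphism \cite[Lemma 6.2 and Remark 6.3]{MZ18}.
Being polarized is invariant under equivariant birational maps \cite[Corollary 3.12]{MZ18}.

\begin{proof}[Proof of Theorem \ref{thm-B}]
Assume that $f$ is $\delta$-primitive.
We iterate $f$ freely, and write $\delta=\delta_f$.
By Theorem \ref{thm-A} and termination, we may replace $X$ by a $\Q$-factorial terminal model on which every $K_X$-negative extremal ray is of fibre type.
Such a ray $\Lambda$ exists because $\kappa(X)<0$ \cite[\S 3.13]{KM98}.
After iteration, its contraction $\tau:X\to Y$ is equivariant; put $g=f|_Y$.
If $Y$ is a point, then $X$ has Picard number one and $f$ is polarized.
We suppose that $\dim Y>0$ and derive a contradiction.

We have $\delta>\delta_g$ and $\N_1(Y)=\N_1(X)/\R\Lambda$.
So $f_*$ acts on $\Lambda$ by $\delta$, which is therefore an integer and a simple eigenvalue.
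The same would hold, after iteration, for a second ray of fibre type.
Hence $\Lambda$ is the only $K_X$-negative extremal ray.
The divisor $D$ of Lemma \ref{lem-eigen} is not numerically a pullback from $Y$, so it is $\tau$-ample.
Thus $f$ has degree $\delta^k$ on the general fibre $X_y$, where $k=\dim X_y$.
In particular $\deg f=\delta^k\deg g<\delta^3$, and so $D^3=0$.

\medskip
\noindent{\bf Step 1: no $R_{f^s}$ is big.}
We follow \cite[Theorem 6.12]{MZ23}.
Choose $a>0$ such that $A=K_X+aD$ vanishes on $\Lambda$.
By the cone theorem, $A$ is nef.
Let $H$ be an ample Cartier divisor.
Put $\alpha=D^2$ if $D^2\cdot H>0$, and $\alpha=D\cdot H$ otherwise.
Then $D\cdot\alpha=0$, and $\alpha$ is positive on big classes.
For all $n$,
$$R_{f^n}\cdot\alpha=(A-(f^n)^*A)\cdot\alpha\le A\cdot\alpha.$$
If $R_{f^s}$ were big, then $R_{f^{sn}}$ would be a sum of $n$ big Weil divisors, and $R_{f^{sn}}\cdot\alpha\ge n/m$ would be unbounded.

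\medskip
\noindent{\bf Step 2: the horizontal ramification is totally invariant.}
Apply Lemma \ref{lem-iitaka} to the part $G$ of $R_f$ dominating $Y$.
We obtain a ring $\mathcal R$ and an equivariant map $X\dashrightarrow Z$, with $\dim Z<3$ by Step 1.

Suppose that $\mathcal R$ contains a non-constant function.
Its poles dominate $Y$, so it is non-constant on $X_y$.
The normalization $S$ of the image of $X$ in $Y\times Z$ then has $\dim S>\dim Y$.
If $\dim S=3$, then $\delta=\delta_{f|_S}\le\max\{\delta_g,\delta_{f|_Z}\}<\delta$.
If $\dim S=2$, then $k=2$, and \eqref{eq-product} gives
$$\delta^2=\frac{\deg f}{\deg f|_S}\cdot\frac{\deg f|_S}{\deg g}\le\delta\cdot\delta_{f|_S}<\delta^2.$$
Both are absurd, so $\mathcal R=\C$.

By Lemma \ref{lem-iitaka}(2), $B=\bigcup_{n\ge0}f^{-n}(\Supp G)$ has finitely many components.
As $f^{-1}(B)\subseteq B$, they are permuted by $f^{-1}$.
Each component $P$ dominates $Y$, so $P\cdot\Lambda>0$.
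Hence $f^*P=\delta P$ after iteration.

\medskip
\noindent{\bf Step 3: a relation on the general fibre.}
For general $y$, the fibre $X_y$ is $\mathbb P^1$ or a smooth del Pezzo surface.
Put $B_y=B\cap X_y$ and $U_y=X_y\setminus B_y$.
Then $f:U_y\to U_{g(y)}$ is finite \'etale of degree $\delta^k>1$.
The topological Euler characteristic $\chi(U_y)$ is constant for general $y$, so it is $0$.
Since $\chi(X_y)>0$, the divisor $B_y$ is non-empty, hence ample.
So $U_y$ is affine of dimension at most $2$, and $0=1-b_1(U_y)+b_2(U_y)$ gives $b_1(U_y)>0$.
As $H^1(X_y,\Q)=0$, the Gysin sequence shows that the components of $B_y$ are linearly dependent in $H^2(X_y,\Z)=\Pic(X_y)$.

\medskip
\noindent{\bf Step 4: the relation holds globally.}
Over a dense open subset of $Y$, the orderings of the components of $B_y$ form a finite \'etale cover.
Since $f$ maps the components of $B_y$ bijectively to those of $B_{g(y)}$, the map $g$ lifts rationally to this cover.
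After iteration, the lift preserves some irreducible component $Y'$.
Let $X'\to X$ be the normalization in $\C(X)\otimes_{\C(Y)}\C(Y')$, and let $B'$ be the preimage of $B$.
Then $f$ lifts to a surjective endomorphism $f'$ of $X'$.
After iteration, $f'^*P'=\delta P'$ for every component $P'$ of $B'$.

On the general fibre of $X'$ over $Y'$, the components of $B'$ cut out the individual components of $B_y$.
By Step 3, some non-zero divisor $\Delta$ supported on $B'$ is trivial on this fibre.
So $\Delta$ is linearly equivalent to a divisor with no component dominating $Y$.
By Lemma \ref{lem-vertical} for $X'\to Y$, a positive multiple of $\Delta$ is the divisor of a function $u$, which is non-constant.
The coefficients of the minimal polynomial of $u$ over $\C(X)$ have poles only in $B$, and they are not all constant.
This contradicts $\mathcal R=\C$.
\end{proof}

\begin{thebibliography}{MWY25}

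\bibitem[BCE+02]{BCE02}
T.~Bauer, F.~Campana, T.~Eckl, S.~Kebekus, T.~Peternell, S.~Rams, T.~Szemberg and L.~Wotzlaw,
\emph{A reduction map for nef line bundles}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

\bibitem[Ben85]{Ben85}
X.~Benveniste, \emph{Sur le c\^one des 1-cycles effectifs en dimension 3}, Math. Ann. \textbf{272} (1985), 257--265.

\bibitem[BdFF12]{BdFF12}
S.~Boucksom, T.~de Fernex and C.~Favre, \emph{The volume of an isolated singularity}, Duke Math. J. \textbf{161} (2012), 1455--1520.

\bibitem[BFJ14]{BFJ14}
S.~Boucksom, C.~Favre and M.~Jonsson, \emph{A refinement of Izumi's theorem}, in: Valuation theory in interaction, Eur. Math. Soc., 2014, 55--81.

\bibitem[DN11]{DN11}
T.-C.~Dinh and V.-A.~Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011), 817--840.

\bibitem[DS04]{DS04}
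T.-C.~Dinh and N.~Sibony, \emph{Groupes commutatifs d'automorphismes d'une vari\'et\'e k\"ahl\'erienne compacte}, Duke Math. J. \textbf{123} (2004), 311--328.

\bibitem[Fuj02]{Fuj02}
Y.~Fujimoto, \emph{Endomorphisms of smooth projective 3-folds with non-negative Kodaira dimension}, Publ. Res. Inst. Math. Sci. \textbf{38} (2002), 33--92.

\bibitem[Izu85]{Izu85}
S.~Izumi, \emph{A measure of integrity for local analytic algebras}, Publ. Res. Inst. Math. Sci. \textbf{21} (1985), 719--735.

\bibitem[KS16]{KS16}
S.~Kawaguchi and J.~H.~Silverman, \emph{Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5009--5035.

\bibitem[Kaw88]{Kaw88}
Y.~Kawamata, \emph{Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. \textbf{127} (1988), 93--163.

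\bibitem[Kaw93]{Kaw93}
Y.~Kawamata, \emph{The minimal discrepancy of a 3-fold terminal singularity}, appendix to V.~V.~Shokurov, \emph{3-fold log flips}, Russian Acad. Sci. Izv. Math. \textbf{40} (1993), 95--202.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Les18]{Les18}
J.~Lesieutre, \emph{Some constraints on positive entropy automorphisms of smooth threefolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 1507--1547.

\bibitem[MWY25]{MWY25}
S.~Meng, L.~Wang and T.~Yang, \emph{Dynamical Iitaka theory on Fano contractions}, arXiv:2506.16057.

\bibitem[MZ18]{MZ18}
S.~Meng and D.-Q.~Zhang, \emph{Building blocks of polarized endomorphisms of normal projective varieties}, Adv. Math. \textbf{325} (2018), 243--273.

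\bibitem[MZ20]{MZ20}
S.~Meng and D.-Q.~Zhang, \emph{Semi-group structure of all endomorphisms of a projective variety admitting a polarized endomorphism}, Math. Res. Lett. \textbf{27} (2020), 523--549.

\bibitem[MZ22]{MZ22}
S.~Meng and D.-Q.~Zhang, \emph{Kawaguchi-Silverman conjecture for certain surjective endomorphisms}, Doc. Math. \textbf{27} (2022), 1605--1642.

\bibitem[MZ23]{MZ23}
S.~Meng and D.-Q.~Zhang, \emph{Structures theorems and applications of non-isomorphic surjective endomorphisms of smooth projective threefolds}, arXiv:2309.07005.

\bibitem[Nak02]{Nak02}
N.~Nakayama, \emph{Ruled surfaces with non-trivial surjective endomorphisms}, Kyushu J. Math. \textbf{56} (2002), 433--446.

\bibitem[Nak10]{Nak10}
N.~Nakayama, \emph{Intersection sheaves over normal schemes}, J. Math. Soc. Japan \textbf{62} (2010), 487--595.

\bibitem[Zha10]{Zha10}
D.-Q.~Zhang, \emph{Polarized endomorphisms of uniruled varieties} (with an appendix by Y.~Fujimoto and N.~Nakayama), Compos. Math. \textbf{146} (2010), 145--168.

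\end{thebibliography}

\end{document}
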